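\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\GG}{\mathrm{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On parametric polynomials with one parameter over number fields}
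\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field. A polynomial $P(T,Y)\in k[T][Y]$ of group $G$ is \emph{$k$-parametric} if specializing $T$ in $k$ yields every Galois extension of $k$ of group $G$. D\`ebes, K\"onig, Legrand, and Neftin asked whether the groups with such a polynomial are exactly those with a one parameter generic polynomial. We prove this for all solvable groups over all number fields. More precisely, a $k$-parametric polynomial with solvable group is generic, unless it has genus $1$ and its group is cyclic of order $2$, $3$, $4$, or $6$; over $\Qq$, there is no exception. The same holds for regular polynomials whose group has a non-trivial solvable normal subgroup, and for every finite group if extensions with smaller group must be reached too. We also answer a question of Schinzel for families of curves of genus at least $2$ that degenerate only at $0$ and $\infty$. All these results are unconditional.
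\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Hilbert's irreducibility theorem, a single polynomial $P(T,Y)$ over a number field $k$ usually gives rise to infinitely many Galois extensions of $k$ with a given group $G$. This paper is about when it gives rise to all of them. We write ${\sf R}_G(k)$ for the set of Galois extensions of $k$ of group $G$, and use the following terminology (see \cite{JLY02,DKLN21}):

\begin{definition}\label{def:intro}
Let $P(T,Y)\in k[T][Y]$ be monic and separable, with splitting field $F$ and Galois group $G$ over $k(T)$.

\noindent
(1) For a field $L\supseteq k$, the polynomial $P$ is \emph{$L$-parametric} if each member of ${\sf R}_G(L)$ is the splitting field of some $P(t_0,Y)$ with $t_0\in L$. It is \emph{generic} if this holds for all $L\supseteq k$.

\noindent
(2) The polynomial $P$ is \emph{regular} if $F\cap\overline k=k$. It is \emph{elliptic} if it is regular, $F$ has genus $1$, and $G$ is cyclic.
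\end{definition}

The generic polynomials with one parameter were listed by D\`ebes, K\"onig, Legrand, and Neftin \cite{DKLN21}. They have genus $0$, and their group is cyclic or dihedral of order $2n$ with $n$ odd. Over $\Qq$, the non-trivial groups that occur are $\Zz/2\Zz$, $\Zz/3\Zz$, and $S_3$. Being $k$-parametric is a priori a much weaker property, and the same authors raise the next question in \cite[\S1]{DKLN21}:

\begin{question}\label{q:main}
Let $k$ be a number field. Which polynomials $P(T,Y)\in k[T][Y]$ are $k$-parametric? Does every finite group with such a polynomial have a generic one?
\end{question}

Three approaches have been used.

\noindent
- K\"onig and Legrand \cite{KL18} apply Faltings' theorem to quotients of the curve attached to $P$. This requires a suitable proper non-trivial normal subgroup of $G$.

\noindent
- K\"onig, Legrand, and Neftin \cite[\S7]{KLN19} find local obstructions. These require a non-cyclic abelian subgroup of $G$, as well as the solvability of some Grunwald problems for $G$. The latter is now known for solvable groups, by work of Demeio \cite{Dem26}.

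\noindent
- Granville \cite{Gra07} and K\"onig and Legrand \cite{KL21} count specializations, assuming the abc-conjecture. For double covers, unconditional density results have just been obtained in \cite{QF26}, and we claim no novelty in that case.

The first two approaches say nothing about cyclic groups of prime order, for example. Our main result treats every group with a non-trivial solvable normal subgroup, and needs neither a conjecture nor the Grunwald property for that group.

\begin{theorem}\label{thm:main}
Let $k$ be a number field and $G$ a finite group with a non-trivial solvable normal subgroup. Let $P_1,\dots,P_s\in k[T][Y]$ be monic separable polynomials of group $G$, none of which is generic or elliptic. If $G$ is not solvable, assume one of them is regular. Then infinitely many extensions in ${\sf R}_G(k)$ are not the splitting field of any $P_i(t_0,Y)$ with $t_0\in k$.
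\end{theorem}

Elliptic polynomials have to be excluded: under the Birch and Swinnerton-Dyer conjecture, some of them are $k$-parametric for suitable $k$ (see \cite[Theorem 1.5]{DKLN21}). However, they affect neither the list of groups nor the case $k=\Qq$. We thus answer Question \ref{q:main} for solvable groups:

\begin{corollary}\label{cor:main}
Let $G$ be a non-trivial finite solvable group.

\noindent
{\rm (1)} Over any number field $k$, the group $G$ has a $k$-parametric polynomial $P(T,Y)\in k[T][Y]$ if and only if it has a generic polynomial in $k[T][Y]$.

\noindent
{\rm (2)} A polynomial $P(T,Y)\in\Qq[T][Y]$ of group $G$ is $\Qq$-parametric if and only if it is generic. In that case, $G$ is $\Zz/2\Zz$, $\Zz/3\Zz$, or $S_3$.
\end{corollary}

A Galois extension $F/k(T)$ of group $G$ is \emph{strongly $k$-parametric} if its specializations at non-branch points include all Galois extensions of $k$ whose group embeds into $G$. For this notion, we obtain the classification for all finite groups:

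\begin{corollary}\label{cor:strong}
Let $k$ be a number field and $G$ any non-trivial finite group. A strongly $k$-parametric extension $F/k(T)$ of group $G$ is generic or elliptic. If $k=\Qq$, it is generic.
\end{corollary}

Our second result concerns a problem of Schinzel (see \cite[Chapter 5, \S5.1]{Sch00} and \cite[Question 1.4]{DKLN21}). Suppose $P(u_0,T,Y)$ has a zero in $k^2$ for all but finitely many $u_0\in\Zz$. Must $P(U,T,Y)$ have a zero in $k(U)^2$? In \cite{DKLN21}, conditional counter-examples $Y^2-UQ(T)$ of genus $1$ are given, and it is suggested that the answer may be positive in higher genus. We prove this for all families that degenerate where those examples do.

\begin{theorem}\label{thm:schinzel}
Let $k$ be a number field and $P\in k[U,T,Y]$. Assume the $k(U)$-curve $P=0$ is geometrically integral, and that its smooth projective model has genus $\geq2$ and good reduction away from $U=0$ and $U=\infty$. If $P$ has no zero in $k(U)^2$, then, for infinitely many $u_0\in\Zz$, the polynomial $P(u_0,T,Y)$ has no zero in $k^2$.
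\end{theorem}

For example, Theorem \ref{thm:schinzel} applies to every $Y^n-UQ(T)$ of genus $\geq 2$.

Both theorems come from Theorem \ref{thm:twist}, which provides twists of curves of genus $\geq2$ without non-trivial rational points, for an arbitrary Galois module of prime exponent $\ell$. The twists are ramified at many primes, with randomly chosen mutual $\ell$-th power residue symbols. A rational point would meet a branch point modulo each of these primes, and reciprocity forces it to use at most two branch points in total. It then lifts to a cover ramified at unused branch points. After at most three lifts, it lies on a curve of genus $\geq 2$ that does not depend on the twist, and Faltings' theorem applies.

The lifting argument is that of Darmon and Granville \cite{DG95}. Treating residue symbols as random variables in a descent goes back to Heath-Brown \cite{HB94} and Swinnerton-Dyer \cite{SD08}. Over a number field, one also meets the symbols between a prime and its own conjugates, the \emph{spins} of \cite{FIMR13}. We need no information on their distribution, as a pigeonhole argument makes them constant.

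Two problems remain open. We do not answer Question \ref{q:main} for groups with no non-trivial solvable normal subgroup; \S\ref{sec:final} explains why this case is tied to the inverse Galois problem. Nor do we settle Schinzel's problem for arbitrary families of genus $\geq2$.

\section{Preliminaries}\label{sec:prelim}

We fix our terminology for covers in \S\ref{ssec:covers}, quote two results in \S\ref{ssec:quoted}, and discuss values of functions modulo $\ell$-th powers in \S\ref{ssec:values}. Throughout, $k$ is a number field, $\GG_k$ is its absolute Galois group, and homomorphisms from Galois groups are continuous. For each place $v$ of $k$, we view $\GG_{k_v}$ as a subgroup of $\GG_k$.

\subsection{Covers and specializations}\label{ssec:covers}

Unless they are called affine, curves are smooth, projective, and geometrically connected. A \emph{$G$-cover} over $k$ is a quotient map $f:X\to C=X/G$, where the finite group $G$ acts faithfully on the right on a curve $X$ by $k$-automorphisms. Its \emph{genus} is the genus of $X$. Regular polynomials of group $G$ give $G$-covers of $\Pp^1$.

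Let $y\in C(k)$ be a non-branch point, and let $x\in X(\overline k)$ lie over $y$. The formula
$$\sigma(x)=x\cdot\varphi(\sigma)\qquad(\sigma\in\GG_k)$$
defines a homomorphism $\varphi:\GG_k\to G$, called a \emph{specialization morphism} of $f$. Varying $x$ in the fiber gives all conjugates of $\varphi$. The field cut out by $\varphi$, which is $k(x)$, is a \emph{specialization} of $f$. If the field cut out by an epimorphism $\psi:\GG_k\to G$ is a specialization of $f$, then $\alpha\circ\psi$ is a specialization morphism of $f$ for some $\alpha\in\Aut(G)$.

Let $P(T,Y)$ have group $G$ and splitting field $F$, and let $E\in{\sf R}_G(k)$ be the splitting field of some $P(t_0,Y)$. Then $E$ is the residue field of $F$ at a non-branch point (see \cite[Lemma 2.3(1)]{DKLN21}). Hence $E$ contains $F\cap\overline k$ and, if $P$ is regular, $E$ is a specialization of the associated cover.

Call a $G$-cover \emph{generic} if it comes from a generic polynomial $P(T,Y)$. Call it \emph{elliptic} if it has genus $1$ and $G$ is generated by a non-trivial automorphism with a fixed point. For covers of $\Pp^1$, this agrees with Definition \ref{def:intro}. The group of an elliptic cover acts faithfully on the $k$-line $H^0(X,\Omega^1)$, so
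\begin{equation}\label{eq:elliptic}
G\cong\Zz/d\Zz\quad\text{with }d\in\{2,3,4,6\}\text{ and }\mu_d\subset k.
\end{equation}

\subsection{Two known results}\label{ssec:quoted}

The first is \cite[Proposition 3.2 and Corollary 3.6]{DKLN21}:

\begin{theorem}\label{thm:generic}
A monic separable polynomial $P(T,Y)\in k[T][Y]$ of group $G\neq1$ is generic if and only if it is regular and one of the following holds:

\noindent
{\rm (a)} $G$ is cyclic of even order, and there are two branch points, both $k$-rational;

\noindent
{\rm (b)} $G$ is cyclic of odd order, and there are two branch points;

\noindent
{\rm (c)} $G$ is dihedral of order $2n$ with $n\geq3$ odd, and there are three branch points, all $k$-rational.
\end{theorem}

The second is \cite[Theorem 1.1]{DLAN17}, which builds on \cite{Har07}:

\begin{theorem}\label{thm:grunwald}
Let $G=A_1\rtimes(A_2\rtimes\cdots\rtimes A_n)$ with all $A_i$ finite abelian. Given finitely many primes $\fp\nmid|G|$ of $k$ and homomorphisms $\theta_\fp:\GG_{k_\fp}\to G$, there is an epimorphism $\psi:\GG_k\to G$ whose restriction to each $\GG_{k_\fp}$ is conjugate to $\theta_\fp$.
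\end{theorem}

As usual, surjectivity is obtained by prescribing a Frobenius element in each conjugacy class at further primes.

\subsection{Values of functions}\label{ssec:values}

Let $\ell$ be a prime number, $C$ a curve over a number field $L_0$, and $B\subset C(L_0)$ a finite set. Let $h\in L_0(C)^*$ have divisor congruent to $\sum_{b\in B}n_b(b)$ modulo $\ell$. Let $L/L_0$ be finite and $y\in C(L)$, with $\ell\mid\ord_y(h)$. Multiplying $h$ by an $\ell$-th power makes it a unit at $y$, so we have a well-defined value $h(y)\in L^*/L^{*\ell}$.

Say that a finite set $S$ of places, containing the archimedean and the $\ell$-adic ones, is \emph{good} for $(C,B,h)$ if $C$ has a smooth projective model over the $S$-integers on which the points of $B$ give disjoint sections and the divisor of $h$ has no vertical component. Every large enough $S$ is good. For a prime $\fP$ of $L$ outside $S$ and $b\in B\setminus\{y\}$, let $I_\fP(y,b)$ be the intersection number at $\fP$ of the sections $y$ and $b$. If it is positive, we say that $y$ \emph{meets} $b$ at $\fP$. This happens for at most one $b$.

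\begin{lemma}\label{lem:values}
Let $S$ be good, and let $\fP$ be a prime of $L$ outside $S$.

\noindent
{\rm (1)} We have $\ord_\fP h(y)\equiv\sum_{b\in B,\ \ell\nmid n_b}n_b\,I_\fP(y,b)\pmod\ell$.

\noindent
{\rm (2)} If $y$ meets $b$ at $\fP$ and $\ell\mid n_b$, then $h(y)/h(b)$ is an $\ell$-th power in $L_\fP$.
\end{lemma}

\begin{proof}
The local ring of the model at the reduction of $y$ is regular, hence factorial. Modulo $\ell$-th powers, we can therefore write $h=u\,t^{n_b}$ if the section $b$ passes through this point, and $h=u$ if no section from $B$ does. Here $u$ is a unit and $t$ is a local equation of $b$. This gives (1). In (2), we have $h(y)/h(b)=u(y)/u(b)\equiv1\pmod\fP$, and Hensel's lemma applies.
\end{proof}

\section{Twists of curves of genus at least two}\label{sec:twists}

The result of this section is stated in \S\ref{ssec:statement}. Its three ingredients are prepared in \S\ref{ssec:primes}--\S\ref{ssec:tree} and combined in \S\ref{ssec:proof}.

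\subsection{Main result}\label{ssec:statement}

\begin{theorem}\label{thm:twist}
Let $\ell$ be a prime number and $M$ a non-zero finite $\GG_k$-module with $\ell M=0$. Let $K/k$ be a finite extension such that $\GG_K$ acts trivially on $M$, and let $f_1,\dots,f_s$ be $M$-covers over $K$ of genus $\geq2$. For every finite set $S$ of places of $k$, there is $\xi\in H^1(k,M)$ such that

\noindent
{\rm (1)} $\xi$ is trivial in $H^1(k_v,M)$ for all $v\in S$;

\noindent
{\rm (2)} the homomorphism $\xi|_{\GG_K}:\GG_K\to M$ is ramified at some prime outside $S$;

\noindent
{\rm (3)} $\xi|_{\GG_K}$ is not a specialization morphism of any $f_i$.
\end{theorem}

Condition (3) means that the twists of the curves by $\xi$ have no $K$-rational point with trivial stabilizer.

\subsection{Primes with prescribed symbols}\label{ssec:primes}

Let $L/k$ be a finite Galois extension of group $\Gamma$ that contains a primitive $\ell$-th root of unity $\zeta$. Let $\chi:\Gamma\to\Ff_\ell^*$ be the cyclotomic character. Let $S$ be a finite set of places of $k$ containing the archimedean ones, the $\ell$-adic ones, and those ramified in $L$.

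For a prime $\fP$ of $L$ outside $S$ and $a\in L^*$ with $\ell\mid\ord_\fP(a)$, define $[a/\fP]\in\Ff_\ell$ by requiring that $\zeta^{[a/\fP]}$ be the $\ell$-th power residue symbol of a $\fP$-unit in $aL^{*\ell}$. Then $[\sigma a/\sigma\fP]=\chi(\sigma)[a/\fP]$ for $\sigma\in\Gamma$.

Call $\pi\in L^*$ \emph{admissible} if it is an $\ell$-th power in $L_w$ for all $w$ above $S$, and if its divisor outside $S$ is a single prime $\fP_\pi$, of multiplicity $1$, lying over a prime of $k$ that splits completely in $L$. We write $[a/\pi]$ for $[a/\fP_\pi]$. Conjugates of admissible elements are admissible. The Hilbert symbols $(a,\pi)_w$ are trivial above $S$, so Hilbert's product formula reads
\begin{equation}\label{eq:rec}
[a/\pi]=\sum_{\fQ\neq\fP_\pi}\ord_\fQ(a)\,[\pi/\fQ]
\end{equation}
whenever $\ell\mid\ord_{\fP_\pi}(a)$, the sum being over primes outside $S$. In particular, $[\pi'/\pi]=[\pi/\pi']$ for admissible $\pi,\pi'$ with $\fP_\pi\neq\fP_{\pi'}$. The \emph{spin} of $\pi$ is the function $\rho:\Gamma\to\Ff_\ell$ given by $\rho(1)=0$ and $\rho(\gamma)=[\pi/\gamma\pi]$ for $\gamma\neq1$.

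An \emph{array} of size $r$ and diagonal $\rho$ is a family $\lambda=(\lambda_{ij})_{1\leq i,j\leq r}$ of functions $\Gamma\to\Ff_\ell$ with
$$\lambda_{ii}=\rho,\qquad\lambda_{ji}(\gamma)=\chi(\gamma)\,\lambda_{ij}(\gamma^{-1})\quad(i\neq j).$$
Thus, for each pair $i\neq j$, either one of $\lambda_{ij}$ and $\lambda_{ji}$ can be chosen freely, and it determines the other.

\begin{lemma}\label{lem:primes}
There is $\rho:\Gamma\to\Ff_\ell$, with $\rho(1)=0$, that has the following property. For every array $\lambda$ of diagonal $\rho$ and every finite set $S'$ of primes of $k$, there are admissible elements $\pi_1,\dots,\pi_r$, whose primes lie over distinct primes of $k$ outside $S'$, such that
\begin{equation}\label{eq:array}
[\tau\pi_i/\sigma\pi_j]=\chi(\tau)\,\lambda_{ij}(\tau^{-1}\sigma)\quad\text{whenever }(i,\tau)\neq(j,\sigma).
\end{equation}
\end{lemma}

\begin{proof}
A \emph{condition} consists of a finite set $\Sigma$ of primes of $L$ outside $S$, its support, and of a prescribed value of $[\pi/\fQ]$ for each $\fQ\in\Sigma$. Every condition is satisfied by admissible elements $\pi$ with infinitely many different primes $\fP_\pi$. Indeed, let $\mathfrak m$ be the product of the primes in $\Sigma$, of high powers of the primes above $S$, and of the real places. Choose $a\in L^*$ that is a unit on $\Sigma$, satisfies the condition, and is close to $1$ above $S$. The ray class of $(a)$ modulo $\mathfrak m$ contains infinitely many primes of degree $1$. Each has a generator $\pi$ with $\pi/a\equiv1\pmod{\mathfrak m}$, and such a $\pi$ is as required.

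We claim that there are $\rho$ and a finite set $\Sigma_0$ such that every condition with support disjoint from $\Sigma_0$ is satisfied by admissible elements \emph{of spin $\rho$}, with infinitely many different primes. Suppose not, and list the finitely many possible spins $\rho_1,\dots,\rho_N$. We can then choose $N$ conditions successively, with pairwise disjoint supports, such that only finitely many primes come from admissible elements of spin $\rho_n$ satisfying the $n$-th one. The union of these conditions contradicts the first paragraph.

Now choose $\pi_1,\pi_2,\dots$ in turn, all of spin $\rho$, with $[\pi_i/\gamma\pi_j]=\lambda_{ij}(\gamma)$ for $j<i$ and $\gamma\in\Gamma$. Each time, avoid the primes of $k$ that are in $S'$, lie below $\Sigma_0$, or have already been used. Galois equivariance gives \eqref{eq:array} for $i\geq j$, and the symmetry of the symbol gives it for $i<j$.
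\end{proof}

\subsection{Balanced colorings}\label{ssec:color}

Keep $\Gamma$, $\chi$, and $\rho$. Let $B$ be a finite set with
\begin{equation}\label{eq:hyp}
|B|\,(1-1/\ell)>2.
\end{equation}
In other words, $|B|\geq5$ if $\ell=2$, $|B|\geq4$ if $\ell=3$, and $|B|\geq3$ otherwise. Let $e:\Gamma\times B\to\Ff_\ell$ be a function. If $|B|=3$, we assume
\begin{equation}\label{eq:three}
e(\sigma,b)+e(\sigma,b')\neq0\quad\text{whenever }b\neq b'\text{ and }e(\sigma,b)\,e(\sigma,b')\neq0.
\end{equation}

Let $(\delta_b)_{b\in B}$ be the standard basis of $\Ff_\ell^B$, and let $W_b$ be the span of $\delta_b$ and $(1,\dots,1)$. A \emph{coloring} is an $r$-tuple $(c_1,\dots,c_r)$ of maps $c_i:\Gamma\to B$ with $e(\sigma,c_i(\sigma))\neq0$ for all $i$ and $\sigma$. The values $c_i(\sigma)$ are its \emph{colors}. For $c:\Gamma\to B$, set
$$w_c(\sigma)=e(\sigma,c(\sigma))\,\delta_{c(\sigma)}\in\Ff_\ell^B.$$
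The coloring is \emph{balanced} for an array $\lambda$ if
\begin{equation}\label{eq:balanced}
\sum_{j=1}^r\sum_{\gamma\in\Gamma}\lambda_{ij}(\gamma)\,w_{c_j}(\tau\gamma)\in W_{c_i(\tau)}\quad\text{for all $i$ and all $\tau\in\Gamma$.}
\end{equation}
Set $\kappa=2$ if $\ell=2$, and $\kappa=1$ otherwise.

\begin{lemma}\label{lem:color}
Among the arrays of size $r$ and diagonal $\rho$, the proportion that admit a balanced coloring with more than $\kappa$ colors tends to $0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Fix a coloring with more than $\kappa$ colors. Let $\mathcal C=\{c_1,\dots,c_r\}\subseteq B^\Gamma$ and $n=|\mathcal C|$. Choose a set $J$ of $n$ indices with $\mathcal C=\{c_j:j\in J\}$. For $i\notin J$, consider the linear map
$$\Phi_i:(\Ff_\ell^\Gamma)^J\longrightarrow\bigoplus_{\tau\in\Gamma}\Ff_\ell^B/W_{c_i(\tau)},\qquad(\lambda_{ij})_{j\in J}\longmapsto\Big(\sum_{j\in J}\sum_{\gamma\in\Gamma}\lambda_{ij}(\gamma)\,w_{c_j}(\tau\gamma)\Big)_\tau.$$
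Its image is spanned by the vectors $u_{c,\gamma}=(w_c(\tau\gamma))_\tau$, with $c\in\mathcal C$ and $\gamma\in\Gamma$. We claim that this image has more than $n$ elements.

For $b_0\in B$, the quotient $\Ff_\ell^B/W_{b_0}$ is generated by the $|B|-1$ vectors $\delta_b$ with $b\neq b_0$, subject to the single relation that their sum is $0$. These vectors are non-zero, and pairwise non-proportional if $|B|\geq4$. Using \eqref{eq:three} when $|B|=3$, we see that, for each $\tau$, the map $b\mapsto e(\tau,b)\delta_b\bmod W_{b_0}$ is injective on $\{b:e(\tau,b)\neq0\}$. Hence the $n$ vectors $u_{c,1}$ are distinct.

Suppose they make up the whole image. Set $b_0=c_i(1)$, and let $V\subseteq\Ff_\ell^B/W_{b_0}$ be the projection of the image to the component $\tau=1$. The subspace $V$ has two properties:

\noindent
- every non-zero element of $V$ has the form $e(1,b)\delta_b$ with $b\neq b_0$;

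\noindent
- $V$ contains $\delta_b$ for every color $b$, since it contains all the $w_c(\gamma)$.

\noindent
If $\ell$ is odd, there is a color $b\neq b_0$, so $V$ contains a line. This line has $\ell-1$ non-zero vectors. But at most one of them has the form $e(1,b)\delta_b$ if $|B|\geq4$, and at most two do if $|B|=3$, in which case $\ell\geq5$. This is a contradiction. If $\ell=2$, there are two distinct colors $b,b'\neq b_0$, so $\delta_b+\delta_{b'}\in V$. As $|B|-1\geq4$, this vector is neither $0$ nor any $\delta_{b''}$, again a contradiction. The claim follows.

Now choose $\lambda$ uniformly at random, and condition on the $\lambda_{ij}$ for which $i$ and $j$ are both in $J$ or both outside $J$. The vectors $(\lambda_{ij})_{j\in J}$, for $i\notin J$, are then independent and uniformly distributed. For each such $i$, condition \eqref{eq:balanced} prescribes the image of this vector under $\Phi_i$. By the claim, our coloring is therefore balanced with probability at most $(n+1)^{-(r-n)}$.

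At most $n^r$ colorings have a given set $\mathcal C$. The proportion in the statement is thus at most
$$\sum_{\emptyset\neq\mathcal C\subseteq B^\Gamma}(|\mathcal C|+1)^{|\mathcal C|}\Big(\frac{|\mathcal C|}{|\mathcal C|+1}\Big)^r,$$
which tends to $0$.
\end{proof}

\subsection{A finite tree of covers}\label{ssec:tree}

A \emph{marked curve} is a pair $(C,B)$, where $C$ is a curve of some genus $g$ over $\overline k$ and $B\subset C(\overline k)$ is a finite set with
$$2g-2+|B|\,(1-1/\ell)>0.$$
As $\mathrm{Pic}^0(C)$ is divisible, we can choose functions $h_b$, for $b\in B$, such that the divisor of $h_b/h_{b'}$ is congruent to $(b)-(b')$ modulo $\ell$ for all $b,b'\in B$.

We attach finitely many \emph{children} to $(C,B)$. Each is given by a cover $\phi:C'\to C$ with branch locus $B^0\subseteq B$, and is marked by $B'=\phi^{-1}(B\setminus B^0)$.

\noindent
(T0) If $g\geq2$, there is no child.

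\noindent
(T1) If $g=1$ and $|B|\leq4$, the only child is multiplication by $3$, for some choice of origin. Here $B^0=\emptyset$ and $|B'|\geq9$.

\noindent
(T2) In the remaining cases, $B$ satisfies \eqref{eq:hyp}. Set $\nu=3$ if $g=0$ and $|B|\geq8$, and $\nu=1$ otherwise. For each choice of $2\nu$ distinct points $b_1,b_1',\dots,b_\nu,b_\nu'$ of $B$, we take the cyclic cover $z^\ell=\prod_t h_{b_t}/h_{b_t'}$. Its branch locus $B^0$ consists of these points. Note that
\begin{equation}\label{eq:room}
|B|-\kappa\geq2\nu.
\end{equation}

By the Riemann--Hurwitz formula, a child in (T2) has genus $\geq2$ if $g=1$ or $\nu=3$. Otherwise, it has genus $0$ and $|B'|=\ell(|B|-2)\geq5$. So children are marked curves. Two successive children of genus $0$ bring the number of marked points to at least $8$. Hence the descendants of a marked curve form a finite tree of depth at most $3$, whose leaves have genus $\geq2$.

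\subsection{Proof of Theorem \ref{thm:twist}}\label{ssec:proof}

For each of the given covers $X\to C$, with branch locus $B$, we have
$$2g(X)-2=|M|\,\big(2g(C)-2+|B|(1-1/\ell)\big),$$
since stabilizers are cyclic. Thus $(C,B)$ is a marked curve. We call these marked curves the \emph{roots}, and form their trees.

\smallskip
\noindent
\emph{Step 1: the fields.} Let $L_0/k$ be a finite Galois extension, containing $K$ and $\zeta$, over which all curves, marked points, covers, and functions $h_b$ in these trees are defined. For every field $F\supseteq L_0$, Kummer theory and the choice of $\zeta$ identify $\Hom(\GG_F,M)$ with $M\otimes F^*$. Each root cover therefore corresponds to an element $h\in M\otimes L_0(C)^*$, and its specialization morphism at $y$ is $h(y)$. The divisor of $h$ is $\sum_{b\in B}m_b\otimes(b)$, where $m_b\neq0$ for all $b\in B$, and $\sum_b m_b=0$.

Enlarge $S$ so that it contains the places ramified in $L_0$, and so that it is good for all the $h_b$ and for the components of each $h$ in a basis of $M$. We also arrange that each $\phi$ extends to a finite map of the models that is \'etale away from the sections in $B^0$. It suffices to prove the theorem for this larger set.

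For $n=0,1,2$, let $L_{n+1}$ be the compositum of the extensions of $L_n$ of degree at most $\max(\ell,9)$ that are unramified outside $S$. By Hermite's theorem, $L=L_3$ is a finite extension of $k$. It is Galois and unramified outside $S$. Set $\Gamma=\Gal(L/k)$.

By Faltings' theorem \cite{Fal83}, each leaf has finitely many $L$-points. Let $Z$ be the finite set of non-marked points of the roots that are images of such points. Let $S'$ be the finite set of primes of $k$ outside $S$ above which some point of $Z$ meets a marked point.

\smallskip
\noindent
\emph{Step 2: the class $\xi$.} Fix $m\in M\setminus\{0\}$, and set $m_\sigma=\chi(\sigma)^{-1}\sigma(m)$ for $\sigma\in\Gamma$. For a root $(C,B)$, define $e(\sigma,b)\in\Ff_\ell$ by
$$e(\sigma,b)\,m_b=m_\sigma$$
if $m_\sigma\in\Ff_\ell\, m_b$, and set $e(\sigma,b)=0$ otherwise. Pass this function down the tree by setting $e(\sigma,b')=e(\sigma,\phi(b'))$.

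A marked curve of type (T2) with $|B|=3$ is a root, and it satisfies \eqref{eq:three}. Indeed, a failure of \eqref{eq:three} would give $m_b+m_{b'}=0$, and the third $m_{b''}$ would vanish.

Take $\rho$ as in Lemma \ref{lem:primes}. By Lemma \ref{lem:color}, for large $r$ there is an array $\lambda$ such that, for each of our finitely many marked curves of type (T2), every balanced coloring has at most $\kappa$ colors. Choose $\pi_1,\dots,\pi_r$ by Lemma \ref{lem:primes}, and let $\fP_{i,\sigma}$ be the prime of $\sigma\pi_i$. These primes are pairwise distinct. Set
$$\xi=\mathrm{cor}_{L/k}(m\otimes\pi_1\cdots\pi_r)\in H^1(k,M).$$
The $\pi_i$ are $\ell$-th powers locally above $S$, and corestriction is compatible with localization. This gives (1). Moreover,
\begin{equation}\label{eq:res}
\xi|_{\GG_L}=\sum_{\sigma\in\Gamma}m_\sigma\otimes\sigma(\pi_1\cdots\pi_r),
\end{equation}
which is ramified at $\fP_{1,1}$. This gives (2).

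\smallskip
\noindent
\emph{Step 3: special points.} Let $(C,B)$ be any marked curve in our trees. Say that $y\in C(L)\setminus B$ is \emph{special} if

\noindent
- at each $\fP_{i,\sigma}$, it meets a point $c_i(\sigma)\in B$, with intersection number congruent to $e(\sigma,c_i(\sigma))$ and non-zero modulo $\ell$;

\noindent
- at every other prime of $L$ outside $S$, its intersection numbers with the points of $B$ are divisible by $\ell$.

Suppose (3) fails, at a $K$-point $y$ of some root. Then $h(y)$ equals \eqref{eq:res} in $M\otimes L^*$. Take valuations at a prime $\fP$ outside $S$. By Lemma \ref{lem:values}(1), the element $\sum_bI_\fP(y,b)\,m_b$ is $m_\sigma$ if $\fP=\fP_{i,\sigma}$, and is $0$ otherwise. This sum has at most one non-zero term, so $y$ is special. In particular, $y$ meets a marked point at $\fP_{1,1}$, whence $y\notin Z$.

\smallskip
\noindent
\emph{Step 4: special points give balanced colorings.} Let $y$ be a special point on a marked curve of type (T2), with coloring $(c_1,\dots,c_r)$. Fix $(i,\tau)$, and set $b_0=c_i(\tau)$. Let $b,b'$ be distinct points of $B\setminus\{b_0\}$, and set $u=h_b/h_{b'}$.

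By Lemma \ref{lem:values}(1), all valuations of $u(b_0)$ outside $S$ are divisible by $\ell$. So \eqref{eq:rec} gives $[u(b_0)/\tau\pi_i]=0$, and then Lemma \ref{lem:values}(2) gives $[u(y)/\tau\pi_i]=0$.

Modulo $\ell$, the valuation of $u(y)$ at $\fP_{j,\sigma}$ is the difference $w_{c_j}(\sigma)_b-w_{c_j}(\sigma)_{b'}$ of two coordinates of $w_{c_j}(\sigma)$. At the other primes outside $S$, it is $0$. By \eqref{eq:rec} and \eqref{eq:array}, and as $\lambda_{ii}(1)=0$, we obtain
$$0=[u(y)/\tau\pi_i]=\chi(\tau)\sum_{j=1}^r\sum_{\sigma\in\Gamma}\lambda_{ij}(\tau^{-1}\sigma)\,\big(w_{c_j}(\sigma)_b-w_{c_j}(\sigma)_{b'}\big).$$
Hence the vector in \eqref{eq:balanced} has equal coordinates away from $b_0$, that is, it lies in $W_{b_0}$. The coloring is thus balanced, and has at most $\kappa$ colors.

\smallskip
\noindent
\emph{Step 5: lifting.} Let $y$ be a special point, defined over $L_n$, on a marked curve of depth $n$ that is not a leaf. We show that it lifts to a special point, defined over $L_{n+1}$, on some child.

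Choose a child $\phi:C'\to C$ whose branch locus $B^0$ contains no color of $y$. This is automatic in case (T1). In case (T2), it is possible by Step 4 and \eqref{eq:room}. Let $y'$ be a preimage of $y$.

The extension $L_n(y')/L_n$ is unramified outside $S$. In case (T1), this is because $\phi$ is \'etale on the models. In case (T2), the extension is generated by an $\ell$-th root of $a=(\prod_th_{b_t}/h_{b_t'})(y)$. By Lemma \ref{lem:values}(1) and the choice of $B^0$, the valuations of $a$ outside $S$ are divisible by $\ell$ in $L$. They are then so in $L_n$ too, as $L/L_n$ is unramified outside $S$. Hence $y'\in C'(L_{n+1})$ in both cases.

For $b\in B\setminus B^0$, the pullback of the section $b$ is the disjoint union of the sections $b'\in\phi^{-1}(b)$. So $I_\fP(y,b)=\sum_{b'}I_\fP(y',b')$, with at most one non-zero term. It follows that $y'$ is special.

Starting from the point $y$ of Step 3, we reach an $L$-point of a leaf after at most three lifts. Thus $y\in Z$, a contradiction. This proves (3). \qed

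\section{Parametricity and genericity}\label{sec:param}

In \S\ref{ssec:general}, we state a version of Theorem \ref{thm:main} for covers of arbitrary curves. Covers of genus at most $1$ are handled in \S\ref{ssec:low}, and the proof is completed in \S\ref{ssec:proofgeneral}. Theorem \ref{thm:main} and its corollaries are derived in \S\ref{ssec:derive}.

\subsection{Main result}\label{ssec:general}

\begin{theorem}\label{thm:general}
Let $G$ be a finite group with a non-trivial solvable normal subgroup. Assume ${\sf R}_G(k)$ contains arbitrarily many pairwise linearly disjoint extensions. Let $f_1,\dots,f_s$ be $G$-covers over $k$, none of which is generic or elliptic, and let $k_1,\dots,k_t$ be non-trivial finite Galois extensions of $k$. Then infinitely many $E\in{\sf R}_G(k)$ are specializations of no $f_i$ and contain no $k_j$.
\end{theorem}

The assumption on ${\sf R}_G(k)$ holds if $G$ is solvable, by Shafarevich's theorem \cite[Chapter IX, \S6]{NSW08} applied to the powers of $G$. It also holds if $G$ is the group of a regular polynomial, by Hilbert's irreducibility theorem.

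\subsection{Local obstructions}\label{ssec:low}

Say that a $G$-cover $f:X\to C$ over $k$ is \emph{obstructed} if, for infinitely many primes $\fp$, some homomorphism $\GG_{k_\fp}\to G$ is not the restriction of a specialization morphism of $f$. Part (2) of the next lemma is due to K\"onig, Legrand, and Neftin \cite{KLN19}.

\begin{lemma}\label{lem:local}
If $f$ is not obstructed, then

\noindent
{\rm (1)} every element of $G$ has a fixed point in $X(\overline k)$;

\noindent
{\rm (2)} $G$ has no subgroup $(\Zz/q\Zz)^2$ with $q$ prime;

\noindent
{\rm (3)} if an involution of $G$ has exactly two fixed points, both are $k$-rational.
\end{lemma}

\begin{proof}
Let $R\subset X(\overline k)$ be the finite set of points with non-trivial stabilizer. For all but finitely many $\fp$, the curve $X$ and the action of $G$ have good reduction, and reduction maps $R$ bijectively onto the analogous subset of the special fiber. This bijection commutes with $G$ and with $\GG_{k_\fp}$.

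Fix such a $\fp$, and let $\varphi$ be a specialization morphism that is ramified at $\fp$, defined by a point $x_0$. The inertia group acts trivially on the special fiber. So its image under $\varphi$ fixes the reduction of $x_0$, which is therefore the reduction of a unique $x\in R$. It follows that
\begin{equation}\label{eq:local}
x\text{ is fixed by the image of inertia, and }\sigma(x)=x\cdot\varphi(\sigma)\text{ for all }\sigma\in\GG_{k_\fp}.
\end{equation}

(1) Let $g\neq1$. For large $\fp$ split in $k(\mu_{|G|})$, there is a totally ramified epimorphism $\GG_{k_\fp}\to\langle g\rangle$. Apply \eqref{eq:local}.

(2) For large $\fp$ split in $k(\mu_q,R)$, there is a ramified epimorphism $\GG_{k_\fp}\to(\Zz/q\Zz)^2$. By \eqref{eq:local}, a subgroup $(\Zz/q\Zz)^2$ of $G$ would fix a point of $X$. But stabilizers are cyclic.

(3) Otherwise, the two fixed points of the involution $g$ are conjugate over a quadratic extension of $k$. Take a large $\fp$ that is inert in this extension, and a ramified homomorphism $\GG_{k_\fp}\to\langle g\rangle$. By \eqref{eq:local}, one of the two points is fixed by $\GG_{k_\fp}$, a contradiction.
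\end{proof}

\begin{proposition}\label{prop:low}
Let $G\neq1$, and let $f:X\to C$ be a $G$-cover over $k$ of genus at most $1$.

\noindent
{\rm (1)} Either $G\cong A_5$, or $G$ is as in Theorem \ref{thm:grunwald}.

\noindent
{\rm (2)} The cover $f$ is generic, elliptic, or obstructed.
\end{proposition}

\begin{proof}
(1) In genus $0$, the group $G$ is cyclic, dihedral, $A_4$, $S_4$, or $A_5$. In genus $1$, the translations in $G$ form an abelian normal subgroup $A$ with cyclic quotient. If $G\neq A$, a lift of a generator of $G/A$ has a fixed point, and so has order $|G/A|$. Hence $G\cong A\rtimes G/A$.

(2) Assume $f$ is not obstructed. In particular, $C(k)\neq\emptyset$. In genus $1$, Lemma \ref{lem:local}(1) shows that $A$ is trivial, so $f$ is elliptic.

In genus $0$, we have $C\cong\Pp^1$. By Lemma \ref{lem:local}(2), the group $G$ is cyclic, or dihedral of order $2n$ with $n\geq3$ odd. Every involution has exactly two fixed points, so Lemma \ref{lem:local}(3) shows that all branch points of even ramification index are $k$-rational. In the cyclic case, there are two branch points, both of index $|G|$. In the dihedral case, the indices are $2,2,n$, and the third branch point is $k$-rational as it is the only one of its index. So $f$ is generic by Theorem \ref{thm:generic}.
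\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{ssec:proofgeneral}

We first find an epimorphism $\psi:\GG_k\to G$ and a finite set $S$ of primes with this property:

\smallskip
\noindent
$(*)$ \emph{if an epimorphism $\psi':\GG_k\to G$ is conjugate to $\psi$ on $\GG_{k_\fp}$ for each $\fp\in S$, then the field it cuts out contains no $k_j$, and is not a specialization of any $f_i$ of genus $\leq1$.}
\smallskip

Suppose first that no $f_i$ has genus $\leq1$. Among $t+1$ pairwise linearly disjoint members of ${\sf R}_G(k)$, one contains no $k_j$. Let $\psi$ cut out this field. By Chebotarev's theorem, for each $j$ some prime splits completely in this field but not in $k_j$. Let $S$ consist of these primes.

Suppose now that some $f_i$ has genus $\leq1$. As $G\not\cong A_5$, Theorem \ref{thm:grunwald} applies to $G$, by Proposition \ref{prop:low}(1). By Proposition \ref{prop:low}(2), each $f_i$ of genus $\leq1$ is obstructed. For each such $i$ and each $\alpha\in\Aut(G)$, pick a prime $\fp$ and a homomorphism $\theta:\GG_{k_\fp}\to G$ that is not the restriction of a specialization morphism of $f_i$, and set $\theta_\fp=\alpha^{-1}\circ\theta$. For each $j$, pick a prime $\fp$ that does not split completely in $k_j$, and let $\theta_\fp$ be trivial. These primes can be taken distinct and prime to $|G|$. They form $S$, and Theorem \ref{thm:grunwald} provides $\psi$.

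We now twist $\psi$. By assumption, $G$ has a minimal normal subgroup $M$ that is abelian of prime exponent. Let $\GG_k$ act on $M$ by conjugation through $\psi$, and let $K$ be the field cut out by $\psi$. For each $f_i:X_i\to C_i$ of genus $\geq2$ and each $\alpha\in\Aut(G)$, let $M$ act on $X_i$ through $\alpha$. This gives finitely many $M$-covers $X_i\to X_i/\alpha(M)$ over $K$. Apply Theorem \ref{thm:twist} to them, represent the resulting class by a cocycle $\xi$, and set
$$\psi'(\sigma)=\xi(\sigma)\,\psi(\sigma).$$
This is a homomorphism $\GG_k\to G$, which agrees with $\xi$ on $\GG_K$.

Its image $H$ satisfies $HM=G$, so $H\cap M$ is normal in $G$. By Theorem \ref{thm:twist}(2), we have $H\cap M\neq1$. Hence $M\subseteq H$, and $\psi'$ is surjective. Let $E$ be the field it cuts out. By Theorem \ref{thm:twist}(1), property $(*)$ applies to $E$.

Suppose $E$ is a specialization of some $f_i$ of genus $\geq2$. Then there are $\alpha\in\Aut(G)$ and $x\in X_i(\overline k)$, with trivial stabilizer, such that $\sigma(x)=x\cdot\alpha(\psi'(\sigma))$ for all $\sigma\in\GG_k$. For $\sigma\in\GG_K$, this reads $\sigma(x)=x\cdot\alpha(\xi(\sigma))$. So the image of $x$ in $X_i/\alpha(M)$ is $K$-rational, with specialization morphism $\xi|_{\GG_K}$. This contradicts Theorem \ref{thm:twist}(3).

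Finally, $E$ is ramified at a prime outside $S$. As $S$ can be enlarged at will, we obtain infinitely many fields $E$. \qed

\subsection{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:main} and \ref{cor:strong}}\label{ssec:derive}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} to the covers attached to the regular $P_i$, and to the constant fields of the other $P_i$. Then conclude by \S\ref{ssec:covers}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Generic polynomials are $k$-parametric. Conversely, by Theorem \ref{thm:main}, a $k$-parametric polynomial of group $G$ is generic or elliptic. In the latter case, \eqref{eq:elliptic} and Kummer theory show that $Y^d-T$ is a generic polynomial of group $G$. This proves (1).

For (2), the list of groups is \cite[Corollary 1.3]{DKLN21}, and it remains to rule out an elliptic cover $X\to\Pp^1$ over $\Qq$. By \eqref{eq:elliptic}, its group is generated by an involution $\iota$. Let $J$ be the Jacobian of $X$. The map $X\to J$ given by $x\mapsto[x-\iota(x)]$ is non-constant. If the quadratic field $\Qq(\sqrt D)$ is the specialization $\Qq(x)$, then conjugation sends $x$ to $\iota(x)$. So the image of $x$ is a rational point of the quadratic twist $J^{(D)}$.

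The curve $J$ has only finitely many torsion points of degree $\leq2$. Hence, for all but finitely many such fields, $J^{(D)}(\Qq)$ is infinite. But $J^{(D)}(\Qq)$ is finite for infinitely many squarefree $D$, by modularity \cite{BCDT01}, the non-vanishing theorem of \cite{FH95}, and Kolyvagin's theorem \cite{Kol88}. So infinitely many quadratic fields are not specializations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strong}]
As $k/k$ is a specialization, the extension $F/k(T)$ is regular. It thus corresponds to a $G$-cover $X\to\Pp^1$. If $G$ is solvable, use Theorem \ref{thm:general} and, for $k=\Qq$, the previous proof.

Suppose $G$ is not solvable. Then it has a non-cyclic Sylow subgroup $H$. Every member of ${\sf R}_H(k)$ is a specialization of one of the finitely many $H$-covers $X\to X/\iota(H)$, where $\iota$ runs over the embeddings of $H$ into $G$. By Theorem \ref{thm:generic} and \eqref{eq:elliptic}, none of these is generic or elliptic. This contradicts Theorem \ref{thm:general} for the solvable group $H$.
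\end{proof}

\section{On Schinzel's problem}\label{sec:schinzel}

We deduce Theorem \ref{thm:schinzel} from Theorem \ref{thm:twist}, applied over the base field $\Qq$. We first identify the families in question.

\begin{lemma}\label{lem:family}
Let $\mathcal X\to\Gm$ be a smooth projective family of curves of genus $\geq2$ over $k$, and let $X$ be its fiber at $1$. There are $n\geq1$ and a faithful action of the group scheme $\mu_n$ on $X$ such that $\mathcal X\cong(X\times\Gm)/\mu_n$. Here $\mu_n$ acts diagonally, and the map to the base is $(x,W)\mapsto W^n$.
\end{lemma}

\begin{proof}
A non-isotrivial family over $\Pp^1$ has at least three singular fibers (see \cite{Bea81}), so $\mathcal X$ is isotrivial. The scheme of isomorphisms from $X\times\Gm$ to $\mathcal X$ is then a finite \'etale $\Aut(X)$-torsor over $\Gm$. Its component through the identity of $X$ has a $k$-point above $1$. This component is therefore geometrically connected, and isomorphic to the cover $W\mapsto W^n$ for some $n$. Its stabilizer in $\Aut(X)$ is $\mu_n$, and the lemma follows by descent.
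\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schinzel}]
Let $\mathcal X$, $X$, and $n$ be as in Lemma \ref{lem:family}, for the smooth model of the affine $k(U)$-curve $P=0$. Call $x\in X(\overline k)$ \emph{exceptional} if $n>1$ and $x$ has non-trivial stabilizer, or if $n=1$ and $x\in X(k)$. There are finitely many such points, by Faltings' theorem in the second case.

Remove finitely many closed points from the affine curve, so that the rest is an open subset of the generic fiber of $\mathcal X$ that avoids the images of the exceptional points. As $P$ has no zero in $k(U)^2$, the residue fields $F_1,\dots,F_t$ of the removed points are proper extensions of $k(U)$. Let $p_j(U,Y)$ be the minimal polynomial of a primitive element of $F_j$. For all but finitely many $u_0\in\Zz$, a zero of $P(u_0,T,Y)$ in $k^2$ gives one of the following:

\noindent
(a) a root in $k$ of some $p_j(u_0,Y)$;

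\noindent
(b) for any $W_0$ with $W_0^n=u_0$, a non-exceptional $x\in X(\overline k)$ with $\sigma(x)=x\cdot(\sigma(W_0)/W_0)$ for all $\sigma\in\GG_k$.

If $n=1$, then (b) is impossible, and Hilbert's irreducibility theorem excludes (a) for infinitely many $u_0\in\Zz$. So assume $n>1$, and let $\ell$ be a prime factor of $n$.

If $F_j\cong k((U/c)^{1/d})$ over $k(U)$ for some $c\in k^*$, then $F_j$ determines $d$ and the class of $c$ in $k^*/k^{*d}$. We can therefore choose a prime number $q$, unramified in $k$, such that $d$ divides the valuations of $c$ above $q$ in all these cases.

Apply Theorem \ref{thm:twist} over $\Qq$, with $M=\mu_\ell$, $K=k(\mu_\ell,q^{1/n})$, $S=\{q\}$, and the cover $X\to X/\mu_\ell$. The resulting class $\xi\in H^1(\Qq,\mu_\ell)=\Qq^*/\Qq^{*\ell}$ is represented by an integer $a$ prime to $q$. Set
$$u_1=q\,a^{n/\ell},\qquad u_0=u_1w^n\quad(w\in\Zz\setminus\{0\}).$$
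We may take $W_0=q^{1/n}a^{1/\ell}w$. Then $\sigma(W_0)/W_0=\xi(\sigma)$ for $\sigma\in\GG_K$, so Theorem \ref{thm:twist}(3) excludes (b).

Now embed $k(U)$ into $k(W)$ by $U=u_1W^n$. The intermediate fields are the fields $k((U/u_1)^{1/d})$ with $d\mid n$. As $u_1$ has valuation $1$ above $q$, none of them is isomorphic to an $F_j$. So no $p_j(u_1W^n,Y)$ has a root in $k(W)$. By Hilbert's irreducibility theorem, (a) is excluded for infinitely many $w\in\Zz$.
\end{proof}

\section{Parametric dimension and the remaining groups}\label{sec:final}

We end with two remarks. The first interprets our results in terms of dimensions.

\begin{remark}
The parametric dimension ${\rm pd}_kG$ of \cite[\S5]{DKLN21} is the least number of parameters for which finitely many polynomials of group $G$ reach all of ${\sf R}_G(k)$. By Theorem \ref{thm:main} and \eqref{eq:elliptic}, a non-trivial solvable group has ${\rm pd}_kG=1$ if and only if it has generic dimension $1$ over $k$.

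K\"onig and Neftin \cite{KN22} study a variant in which any base variety is allowed and all $G$-Galois algebras over $k$ must be reached. For this variant, the same conclusion holds for \emph{every} non-trivial finite group $G$. Indeed, suppose finitely many extensions of function fields of curves suffice. Let $H=G$ if $G$ is solvable, and let $H$ be a non-cyclic Sylow subgroup otherwise. As in the proof of Corollary \ref{cor:strong}, Theorem \ref{thm:general} shows that $H$ has a one parameter generic polynomial. Then $H=G$ by Theorem \ref{thm:generic}.
\end{remark}

The second concerns the groups that Theorem \ref{thm:main} leaves out.

\begin{remark}
Let $G\neq1$ have no non-trivial solvable normal subgroup. By the theorems of Feit--Thompson, Burnside, and Brauer--Suzuki, its Sylow $2$-subgroups are neither cyclic nor generalized quaternion. So $G$ contains $(\Zz/2\Zz)^2$, and every $G$-cover is obstructed by Lemma \ref{lem:local}(2). As observed in \cite[\S7]{KLN19}, the group $G$ then has no $k$-parametric polynomial $P(T,Y)$, provided Grunwald problems for $G$ are solvable away from a finite set of primes. This is conjectured for all finite groups (see \cite[\S1]{KN22}). Together with Theorem \ref{thm:main}, that conjecture would extend Corollary \ref{cor:main} to all finite groups.

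Some input of this kind is unavoidable. If ${\sf R}_G(k)$ had exactly one element, a polynomial defining it and not involving $T$ would be $k$-parametric. Extending Corollary \ref{cor:main} to all groups would therefore prove that every simple group which occurs once as a Galois group over $k$ occurs a second time.
\end{remark}

\begin{thebibliography}{DKLN21}

\bibitem[BCDT01]{BCDT01}
C. Breuil, B. Conrad, F. Diamond, and R. Taylor, \emph{On the modularity of elliptic curves over $\Qq$: wild $3$-adic exercises}, J. Amer. Math. Soc. 14 (2001).

\bibitem[Bea81]{Bea81}
A. Beauville, \emph{Le nombre minimum de fibres singuli\`eres d'une courbe stable sur $\Pp^1$}, Ast\'erisque 86 (1981).

\bibitem[Dem26]{Dem26}
J. L. Demeio, \emph{Solvable descent and the Grunwald problem for solvable groups}, arXiv:2604.18099.

\bibitem[DG95]{DG95}
H. Darmon and A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. 27 (1995).

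\bibitem[DKLN21]{DKLN21}
P. D\`ebes, J. K\"onig, F. Legrand, and D. Neftin, \emph{On parametric and generic polynomials with one parameter}, J. Pure Appl. Algebra 225 (2021).

\bibitem[DLAN17]{DLAN17}
C. Demarche, G. Lucchini Arteche, and D. Neftin, \emph{The Grunwald problem and approximation properties for homogeneous spaces}, Ann. Inst. Fourier 67 (2017).

\bibitem[Fal83]{Fal83}
G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

\bibitem[FH95]{FH95}
S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on ${\rm GL}(2)$}, Ann. of Math. 142 (1995).

\bibitem[FIMR13]{FIMR13}
J. B. Friedlander, H. Iwaniec, B. Mazur, and K. Rubin, \emph{The spin of prime ideals}, Invent. Math. 193 (2013).

\bibitem[Gra07]{Gra07}
A. Granville, \emph{Rational and integral points on quadratic twists of a given hyperelliptic curve}, Int. Math. Res. Not. (2007).

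\bibitem[Har07]{Har07}
D. Harari, \emph{Quelques propri\'et\'es d'approximation reli\'ees \`a la cohomologie galoisienne d'un groupe alg\'ebrique fini}, Bull. Soc. Math. France 135 (2007).

\bibitem[HB94]{HB94}
D. R. Heath-Brown, \emph{The size of Selmer groups for the congruent number problem, II}, Invent. Math. 118 (1994).

\bibitem[JLY02]{JLY02}
C. U. Jensen, A. Ledet, and N. Yui, \emph{Generic polynomials}, Cambridge University Press, 2002.

\bibitem[KL18]{KL18}
J. K\"onig and F. Legrand, \emph{Non-parametric sets of regular realizations over number fields}, J. Algebra 497 (2018).

\bibitem[KL21]{KL21}
J. K\"onig and F. Legrand, \emph{Density results for specialization sets of Galois covers}, J. Inst. Math. Jussieu 20 (2021).

\bibitem[KLN19]{KLN19}
J. K\"onig, F. Legrand, and D. Neftin, \emph{On the local behaviour of specializations of function field extensions}, Int. Math. Res. Not. (2019).

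\bibitem[KN22]{KN22}
J. K\"onig and D. Neftin, \emph{The local dimension of a finite group over a number field}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem[Kol88]{Kol88}
V. A. Kolyvagin, \emph{Finiteness of $E(\Qq)$ and ${\rm Sha}(E,\Qq)$ for a subclass of Weil curves}, Izv. Akad. Nauk SSSR Ser. Mat. 52 (1988).

\bibitem[NSW08]{NSW08}
J. Neukirch, A. Schmidt, and K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[QF26]{QF26}
\emph{Quadratic fields and new points on curves}, preprint, arXiv:2612.34903.

\bibitem[Sch00]{Sch00}
A. Schinzel, \emph{Polynomials with special regard to reducibility}, Cambridge University Press, 2000.

\bibitem[SD08]{SD08}
P. Swinnerton-Dyer, \emph{The effect of twisting on the $2$-Selmer group}, Math. Proc. Cambridge Philos. Soc. 145 (2008).

\end{thebibliography}

\end{document}
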